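\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title[Striated regularity for the anisotropic Boussinesq system]
{A short proof of striated regularity for the 2D anisotropic Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paicu and Zhu that striated regularity
persists globally for the 2D Boussinesq system with horizontal thermal diffusion.
No paradifferential calculus is used, and neither Chemin's estimates nor an earlier
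global existence theorem is assumed. The same tools treat the case of horizontal
viscosity, where they also remove the loss of derivatives on the temperature.
\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq equations govern an incompressible fluid driven by buoyancy. We
consider them on $\R^2$, with either horizontal thermal diffusion,
\begin{equation}\label{S1}
\pa_tu+u\cdot\nabla u+\nabla\Pi=\theta e_2,\qquad
\pa_t\theta+u\cdot\nabla\theta=\pa_1^2\theta,\qquad \dv u=0,
\end{equation}
or horizontal viscosity,
\begin{equation}\label{S2}
\pa_tu+u\cdot\nabla u+\nabla\Pi=\pa_1^2u+\theta e_2,\qquad
\pa_t\theta+u\cdot\nabla\theta=0,\qquad \dv u=0.
\end{equation}
The unknowns are the velocity $u=(u^1,u^2)$, the temperature $\theta$ and the
pressure $\Pi$, and the initial data are $(u_0,\theta_0)$. With
$D_t=\pa_t+u\cdot\nabla$, the vorticity $\omega=\pa_1u^2-\pa_2u^1$ solves
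$D_t\omega=\pa_1\theta$ in the first case and
$D_t\omega-\pa_1^2\omega=\pa_1\theta$ in the second.

For a full Laplacian in one of the equations, global regularity is due to Chae
\cite{Chae} and Hou and Li \cite{HL}. Danchin and Paicu \cite{DP} proved that
\eqref{S1} and \eqref{S2} are globally well posed in classes of Yudovich type, and
Larios, Lunasin and Titi \cite{LLT} improved the uniqueness result for \eqref{S2}.
In these classes the velocity need not be Lipschitz. For the Euler equations, Chemin
\cite{Ch} showed that it is Lipschitz when the vorticity is regular along a
non-degenerate family of vector fields. Serfati \cite{Se} found a proof by singular
integrals, which Bae and Kelliher \cite{BK} worked out and extended. Paicu and Zhu
\cite{PZ} then obtained Lipschitz bounds and striated regularity for \eqref{S1} and
\eqref{S2}. Their two theorems are the subject of this paper.

Let $\psi_t$ be the flow of $u$, and write $\pa_X=X\cdot\nabla$. A vector field $X_0$
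is carried by the flow according to
\begin{equation}\label{X}
D_tX=\pa_Xu,\qquad X(0)=X_0.
\end{equation}

\begin{defin}\label{def}
A family $X=(X_\lambda)$ of vector fields, possibly a single field, is
\emph{non-degenerate} if $I(X)=\inf_x\sup_\lambda|X_\lambda(x)|>0$. Norms involving
a family are suprema over $\lambda$. If $f$ is merely bounded, $\pa_Xf$ has its usual
meaning $\dv(fX)-f\dv X$, which presupposes that $\dv X$ is a function. The
hypothesis $\pa_{X_0}\omega_0\in L^p$ is understood in this sense, with
$\dv X_0\in L^p+L^\infty$.
\end{defin}

We write $L^q_TB=L^q([0,T];B)$, where $T>0$ is arbitrary. The main result concerns
\eqref{S1}.

\begin{theorem}\label{T1}
Let $0<s<1$ and $p_s=2/(1-s)$. Let $u_0\in L^2$ be divergence-free, with
$\omega_0\in H^s\cap L^\infty$, and let $\theta_0\in H^{1+s}$.

\textup{(i)} System \eqref{S1} has a unique global solution such that
\[
u,\theta\in L^\infty_TH^1,\qquad \omega\in L^\infty_TL^\infty,\qquad
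\pa_1\theta\in L^2_T(H^1\cap L^\infty).
\]

\textup{(ii)} Let $0<r\le s$, and let $X_0\in C^r$ be non-degenerate with
$\dv(\omega_0X_0)\in C^{r-1}$. Then \eqref{X} has a unique solution
$X\in L^\infty_TC^r$, and
\[
\nabla u\in L^\infty_TL^\infty,\quad u,\theta\in L^\infty_TH^{1+s},\quad
\pa_1\theta\in L^2_TH^{1+s},\quad \dv(\omega X)\in L^\infty_TC^{r-1}.
\]

\textup{(iii)} Let $X_0\in C^s$ be non-degenerate with $\pa_{X_0}\omega_0\in L^p$,
$2<p<\infty$. Then \textup{(ii)} applies with $r=\min(s,1-2/p)$, and
\[
\pa_X\omega-(\pa_{X_0}\omega_0)\circ\psi_t^{-1}\in L^\infty_T(L^2\cap L^{p_s}).
\]
In particular $X\in L^\infty_TC^s$ if $p\ge p_s$, and
$\pa_X\omega\in L^\infty_TL^p$ if $p\le p_s$.
\end{theorem}

\begin{remark}\label{R1}
The case $p=p_s$ is \cite[Theorem 1.1]{PZ} as it is proved there. The printed
statement needs three corrections, each of which agrees with the proof in \cite{PZ}.

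(a) It has $\pa_1\theta\in L^\infty_TH^{1+s}$, which would force
$\pa_1\theta_0\in H^{1+s}$. The space is $L^2_TH^{1+s}$, as in
\cite[Proposition 3.2]{PZ}.

(b) It omits the relation $2/p=1-s$, which is used in
\cite[Lemma 3.2 and Proposition 3.2]{PZ}. The Appendix shows that the conclusions
$X\in L^\infty_TC^s$ and $\pa_X\omega\in L^\infty_TL^p$ can each fail for other $p$.

(c) It lists the $H^{1+s}$ bounds before introducing $X_0$, although their proof uses
$X_0$. For $s<1/2$, a bounded $H^s$ vorticity can leave $H^s$ at once even when
$\theta=0$. See \cite[Remark 1.4]{DMS}, whose authors work on the torus and note that
their results extend to the plane.

Finally, \cite{PZ} uses $\pa_X\omega$ and $\dv(\omega X)$ interchangeably. Part (iii)
treats the first form of the hypothesis. Part (ii) treats the second, and requires
nothing of $\dv X_0$.
\end{remark}

For \eqref{S2}, let $\sqrt L$ be the space normed by
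$\sup_{2\le q<\infty}q^{-1/2}\|f\|_{L^q}$. It contains $L^2\cap L^\infty$ and $H^1$.

\begin{theorem}\label{T2}
Let $s>1/2$, let $u_0\in L^2$ be divergence-free, and let
$\omega_0,\theta_0\in H^s\cap\sqrt L$. Then \eqref{S2} has a unique global solution
such that
\[
u\in L^\infty_TH^{1+s},\quad \pa_1u\in L^2_TH^{1+s},\quad
\nabla u\in L^2_TL^\infty,\quad \theta\in L^\infty_TH^s.
\]
For every $X_0\in H^s$, equation \eqref{X} has a unique solution
$X\in L^\infty_TH^s$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{PZ} assumes $\theta_0\in H^\beta$ with $\beta>s$, and further
$\dot W^{1,p}$ regularity at higher order. Neither is needed here. The condition
$\theta_0\in\sqrt L$ is not printed there. It is automatic if $\beta\ge1$, and it is
weaker than the condition $\theta_0\in L^\infty$ of \cite[Theorem 4.1]{PZ}, from which
that proof starts. Data $\theta_0\in H^\beta\setminus\sqrt L$ are covered by neither
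argument.
\end{remark}

The proofs in \cite{PZ} rest on the global theorems of \cite{DP}, on Chemin's
logarithmic and tangential estimates, on anisotropic paraproduct computations, and,
for \eqref{S2}, on losing estimates and Kato--Ponce inequalities. We assume none of
these. For \eqref{S1}, we write the equation for $\nabla\theta$ so that
$\pa_2\theta$ is multiplied only by $u$, never by $\nabla u$. The Sobolev estimate
then reduces to the fact that H\"older functions multiply $H^s$. Chemin's two
estimates are replaced by one device, which is to freeze $X$ at a point. For
\eqref{S2}, one logarithmic Gr\"onwall inequality replaces both the losing estimate
and the anisotropic commutator lemma.

Several ideas are borrowed. The plan of bounding striated norms exponentially and then
taking a logarithm is Chemin's. Recovering $\nabla u$ pointwise from $\omega$ and
$\pa_Xu$ goes back to Serfati \cite{Se,BK}, and freezing coefficients is the classical
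device of Schauder theory. Horizontal integration by parts is central to \cite{DP,PZ}.
The splitting of $\omega$ in Section 3 and the use of traces in Section 4 appear in
\cite{PZ}. Theorem \ref{T1}(i) is due to \cite{DP}; we reprove it, by their strategy,
only to be self-contained.

Section 2 collects the tools. Sections 3 and 4 prove Theorems \ref{T1} and \ref{T2}.
The Appendix contains the examples for Remark \ref{R1}(b), and is not used in the proofs.

\section{Preparations}

We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, $[\,\cdot\,]_r$
for the $C^r$ seminorm, $a^\perp=(-a^2,a^1)$, and
\[
V(t)=\int_0^t\|\nabla u\|_\infty\,d\tau,\qquad
\Gamma_\rho(x)=(4\pi\rho^2)^{-1}e^{-|x|^2/4\rho^2}.
\]
In Sections 2--4, \emph{smooth} means belonging to every $H^k$. Besides the Sobolev
embedding, trace and product theorems, we use the following textbook facts.

\smallskip\noindent\emph{Velocity and vorticity} \cite{Ch}. If $u\in H^1$ is
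divergence-free, then $\Delta u=\nabla^\perp\omega$,
$\|\nabla u\|_{H^\sigma}\le C\|\omega\|_{H^\sigma}$, and
$\|\nabla u\|_q\le Cq\|\omega\|_q$ for $2\le q<\infty$. A $2\times2$ matrix is
determined by its trace, its antisymmetric part and one column, so
\begin{equation}\label{alg}
|\nabla u|\le C(|\omega|+|\pa_au|)\qquad\text{for every unit vector }a.
\end{equation}

\noindent\emph{H\"older spaces} \cite[Chapter 2]{Tr}. For $0<r<1$, the space
$C^{r-1}=B^{r-1}_{\infty,\infty}$ is the dual of $W^{1-r,1}$, whose norm is
$\|\varphi\|_1+\iint|\varphi(x)-\varphi(y)|\,|x-y|^{r-3}dx\,dy$. It contains $L^p$ for
$2/(1-r)\le p\le\infty$, and $\dv:C^r\to C^{r-1}$ is bounded. Moreover,
\begin{equation}\label{heat}
\|g\|_{C^r}\le C\|g\|_\infty+C\sup_{0<\rho\le1}\rho^{2-r}\|\Gamma_\rho*\Delta g\|_\infty.
\end{equation}

\noindent\emph{Characteristics.} Let $u$ be bounded and divergence-free, with
$V(T)<\infty$. For $\tau\le t$, the map $\psi_\tau\circ\psi_t^{-1}$ preserves measure
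and is bi-Lipschitz with constant $e^{V(t)-V(\tau)}$. Integration along trajectories
therefore gives
\begin{equation}\label{tr}
e^{-V(t)}\|f(t)\|_B\le\|f(0)\|_B+\int_0^te^{-V}\|D_tf\|_B\,d\tau,
\qquad B=C^r\text{ or }W^{1,q}.
\end{equation}
The same holds without exponentials for $B=L^q$. Along trajectories \eqref{X} is a
linear ODE, with the unique solution $X(t)\circ\psi_t=\pa_{X_0}\psi_t$. Hence
$e^{-V}|X_0|\le|X\circ\psi_t|\le e^V|X_0|$. For bounded $f$ and a test function
$\varphi$, the chain rule gives
\begin{equation}\label{push}
\int(f\circ\psi_t^{-1})\,X(t)\cdot\nabla\varphi\,dx
=\int f\,X_0\cdot\nabla(\varphi\circ\psi_t)\,dx.
\end{equation}

\noindent\emph{Local theory.} For smooth data, both systems have a local smooth
solution, which continues as long as
$\int_0^t\|(\nabla u,\nabla\theta)\|_\infty\,d\tau$ is finite. This is the $H^k$
energy method of \cite[Chapter 3]{MB} and \cite{CN}, to which the dissipation only adds
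a term of favorable sign. The maximum principle gives
$\|\nabla\theta\|_\infty\le e^V\|\nabla\theta_0\|_\infty$, so the solution continues
as long as $V$ is finite.

\smallskip
For $0<s<1$ we equip $H^s$ with the inner product
\[
(f,g)_s=\int fg\,dx+\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{2+2s}}\,dx\,dy.
\]
Expanding $(fg)(x)-(fg)(y)$ shows, on $\R^2$ and likewise on $\R$, that for
$s<\gamma<1$
\begin{equation}\label{prod}
\|fg\|_{H^s}\le C\|g\|_{C^\gamma}\|f\|_{H^s},\qquad
\|fg\|_{H^s}\le C\big(\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}\big).
\end{equation}
The fundamental theorem of calculus in each variable gives
\begin{equation}\label{ani}
\|fg\|\le\|f\|_{L^\infty_{x_2}L^2_{x_1}}\|g\|_{L^2_{x_2}L^\infty_{x_1}}
\le2\big(\|f\|\,\|\pa_2f\|\big)^{1/2}\big(\|g\|\,\|\pa_1g\|\big)^{1/2}.
\end{equation}

The proofs rest on three lemmas. In them $u$ is smooth and divergence-free, and
$0<r,s<1$.

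\begin{lemma}\label{Lconv}
For smooth $f$, we have $|(u\cdot\nabla f,f)_s|\le2\|\nabla u\|_\infty\|f\|_{H^s}^2$.
\end{lemma}
\begin{proof}
The $L^2$ part vanishes. With $Z=u(x)\cdot\nabla_x+u(y)\cdot\nabla_y$, the rest is
\[
\frac12\iint|x-y|^{-2-2s}\,Z|f(x)-f(y)|^2\,dx\,dy.
\]
The field $Z$ is divergence-free, and
$\big|Z|x-y|^{-2-2s}\big|\le4\|\nabla u\|_\infty|x-y|^{-2-2s}$. Integrate by parts on
$\{|x-y|>\varepsilon\}$; the boundary term is $O(\varepsilon^{2-2s})$.
\end{proof}

The second lemma is a pointwise inequality of Brezis--Gallou\"et type.

\begin{lemma}\label{Llog}
Suppose that $\|g\|_q\le Aq$ for $2\le q<\infty$, where $A\ge1$, and that
$|g(x)-g(x_0)|\le B|x-x_0|^r$ for all $x$. Then $|g(x_0)|\le C_rA\log(e+B)$.
\end{lemma}
\begin{proof}
Averaging over the disc with center $x_0$ and radius $e^{-q}$ gives
$|g(x_0)|\le e^2Aq+Be^{-rq}$. Take $q=2+r^{-1}\log(1+B)$.
\end{proof}

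The third is Chemin's tangential estimate.

\begin{lemma}\label{Ltan}
For $X\in C^r$, we have
$\|\pa_Xu\|_{C^r}\le C\big(\|\nabla u\|_\infty\|X\|_{C^r}+\|\dv(\omega X)\|_{C^{r-1}}\big)$.
\end{lemma}
\begin{proof}
Fix $x_0$ and put $Y=X-X(x_0)$. Since $X-Y$ is constant and
$\Delta u=\nabla^\perp\omega$,
\[
\Delta(\pa_Xu)=\Delta(Y\cdot\nabla u)-\nabla^\perp\dv(\omega Y)+\nabla^\perp\dv(\omega X).
\]
Convolve with $\Gamma_\rho$, $\rho\le1$, and evaluate at $x_0$. The first two terms
contribute at most
\[
C\|\nabla u\|_\infty[X]_r\int|\nabla^2\Gamma_\rho(z)|\,|z|^r\,dz
=C\rho^{r-2}\|\nabla u\|_\infty[X]_r.
\]
The third contributes at most $C\rho^{r-2}\|\dv(\omega X)\|_{C^{r-1}}$, because
$\|\nabla\Gamma_\rho\|_{W^{1-r,1}}\le C\rho^{r-2}$ by scaling. Now apply \eqref{heat}.
\end{proof}

\section{The Case of Horizontal Diffusivity}

In the first two subsections, $(u,\theta)$ is a smooth solution of \eqref{S1} on an
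interval $[0,T')\subset[0,T]$. Constants depend only on $T$, $s$ and bounds for the
norms of the data in Theorem \ref{T1}.

\subsection{A priori estimates for the vorticity and the temperature}

Let $G=\nabla\theta$. Incompressibility gives $\nabla u^2=-\pa_1u^\perp$, and hence
\begin{equation}\label{G}
D_tG-\pa_1^2G=-\pa_1\theta\,\nabla u^1+\pa_1(u^\perp\pa_2\theta)-u^\perp\pa_1\pa_2\theta.
\end{equation}
We test this identity first in $L^2$, to recover the bounds of \cite{DP}, and then
in $H^s$.

\begin{lemma}\label{Lbase}
We have
$\|u\|_{H^1}+\|\theta\|_{H^1}+\|\omega\|_\infty
+\int_0^t\|\pa_1\theta\|_{H^1\cap L^\infty}^2\,d\tau\le C$.
\end{lemma}
\begin{proof}
The energy identity for $\theta$ bounds $\theta$ in $L^\infty_tL^2$ and $\pa_1\theta$
in $L^2_tL^2$. Those for $u$ and $\omega$ then bound $\|u\|_{H^1}$. By \eqref{G} and
\eqref{ani},
\begin{align*}
\tfrac12\tfrac{d}{dt}\|G\|^2+\|\pa_1G\|^2
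&\le\|\nabla u\|\,\|\pa_1\theta\,G\|+2\big\||u|G\big\|\,\|\pa_1G\|\\
&\le C\|G\|\,\|\pa_1G\|+C\|G\|^{1/2}\|\pa_1G\|^{3/2}.
\end{align*}
The inequalities of Young and Gr\"onwall bound $G$ in $L^\infty_tL^2$ and
$\pa_1\theta$ in $L^2_tH^1\subset L^2_tL^4$. So $\|\omega\|_4\le C$ and
$\|u\|_{C^{1/2}}\le C$.

Let $\sigma=s/2$. Test $\pa_t\theta-\pa_1^2\theta=-u\cdot G$ against
$|\pa_1|^{2+2\sigma}\theta$, and use \eqref{prod} on each horizontal line:
\[
\tfrac{d}{dt}\big\||\pa_1|^{1+\sigma}\theta\big\|^2+\big\||\pa_1|^{2+\sigma}\theta\big\|^2
\le\big\||\pa_1|^\sigma(u\cdot G)\big\|^2\le C\big(\|G\|^2+\|\pa_1G\|^2\big).
\]
The function $(1+|\xi_1|^{2+2\sigma}+\xi_2^2)^{-1}$ is integrable on $\R^2$, so
Fourier inversion gives
$\|\pa_1\theta\|_\infty\le C\|\pa_1\theta\|_{H^1}+C\||\pa_1|^{2+\sigma}\theta\|$.
Thus $\pa_1\theta=D_t\omega$ is bounded in $L^2_tL^\infty$, and
$\|\omega\|_\infty\le C$.
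\end{proof}

It follows that
\begin{equation}\label{Yud}
\|\nabla u\|_q\le Cq\quad(2\le q<\infty),\qquad
\|u\|_{C^\gamma}\le C_\gamma\quad(0<\gamma<1).
\end{equation}
Let $\zeta=\omega-\omega_0\circ\psi_t^{-1}$ be the vorticity created by buoyancy.

\begin{prop}\label{Psob}
We have
\begin{gather}
\|\omega\|_{H^s}^2+\|G\|_{H^s}^2+\int_0^t\|\pa_1G\|_{H^s}^2\,d\tau\le Ce^{CV},\label{Hs}\\
\|\zeta\|_\infty\le C,\qquad
\|\zeta\|_{H^1\cap W^{1,p_s}}+\|\zeta\|_{C^s}\le Ce^{CV}.\label{zeta}
\end{gather}
\end{prop}
\begin{proof}
Take the $H^s$ inner product of \eqref{G} with $G$. By \eqref{prod} and \eqref{Yud},
multiplication by $u$ is bounded on $H^s$. So the last two terms contribute at most
$C\|G\|_{H^s}\|\pa_1G\|_{H^s}$. Also by \eqref{prod},
\[
\|\pa_1\theta\,\nabla u^1\|_{H^s}
\le C\|\pa_1\theta\|_\infty\|\omega\|_{H^s}+C\|\nabla u\|_\infty\|G\|_{H^s}.
\]
Using Lemma \ref{Lconv} here and in $D_t\omega=\pa_1\theta$, we find that
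$E=\|\omega\|_{H^s}^2+\|G\|_{H^s}^2$ satisfies
\[
E'+\|\pa_1G\|_{H^s}^2\le C\big(1+\|\pa_1\theta\|_\infty+\|\nabla u\|_\infty\big)E.
\]
Gr\"onwall's lemma and Lemma \ref{Lbase} give \eqref{Hs}. Since $D_t\zeta=\pa_1\theta$
and $\zeta(0)=0$, the bounds \eqref{zeta} follow from \eqref{tr} and the embeddings
$H^{1+s}\subset W^{1,p_s}\subset C^s$.
\end{proof}

\subsection{A priori estimates along the vector field}

\begin{prop}\label{Plip}
Let $X_0$ be as in Theorem \ref{T1}\textup{(ii)}. Then
\[
\|\nabla u\|_\infty+\|X\|_{C^r}+\|\dv(\omega X)\|_{C^{r-1}}\le C,
\]
where $C$ also depends on $r$ and on bounds for $\|X_0\|_{C^r}$, $1/I(X_0)$ and
$\|\dv(\omega_0X_0)\|_{C^{r-1}}$.
\end{prop}
\begin{proof}
A change of variables gives
$\|\varphi\circ\psi_t\|_{W^{1-r,1}}\le e^{3V}\|\varphi\|_{W^{1-r,1}}$. By
\eqref{push} with $f=\omega_0$, and then by \eqref{zeta} and $\|X\|_\infty\le Ce^V$,
\begin{equation}\label{div}
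\|\dv(\omega X)\|_{C^{r-1}}\le Ce^{3V}+C\|\zeta X\|_{C^r}\le Ce^{CV}+C\|X\|_{C^r}.
\end{equation}
Lemma \ref{Ltan} now gives $\|\pa_Xu\|_{C^r}\le C(1+V')\|X\|_{C^r}+Ce^{CV}$. Insert
this in \eqref{tr} for the equation \eqref{X}. Gr\"onwall's lemma yields
\begin{equation}\label{XCr}
\|X\|_{C^r}\le Ce^{CV},\qquad \|\pa_Xu\|_{C^r}\le C(1+V')e^{CV}.
\end{equation}

Fix $t$ and $x_0$. Choose a member $X$ of the family with
$|X(x_0)|\ge\frac12I(X_0)e^{-V}$, and put $a=X(x_0)/|X(x_0)|$. Then
\[
|X(x_0)|\,\pa_au=\pa_Xu-(X-X(x_0))\cdot\nabla u,
\]
so \eqref{XCr} gives $|\pa_au(x)-\pa_au(x_0)|\le C(1+V')e^{CV}|x-x_0|^r$. In view of
\eqref{Yud}, Lemma \ref{Llog} applies to $\pa_au$. Using \eqref{alg} and taking the
supremum over $x_0$, we obtain
\[
V'\le C\big(1+V+\log(1+V')\big)\le C(1+V)+\tfrac12V'.
\]
Hence $V$ and $V'=\|\nabla u\|_\infty$ are bounded. The other two bounds follow from
\eqref{XCr} and \eqref{div}.
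\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Existence.} Smooth data satisfy the hypothesis of Proposition \ref{Plip} with
$X_0=e_1$, so smooth solutions are global. Let $(u^\varepsilon,\theta^\varepsilon)$,
$0<\varepsilon\le1$, be the solution with data $\Gamma_\varepsilon*(u_0,\theta_0)$.
Lemma \ref{Lbase} holds uniformly in $\varepsilon$, and the equations then bound the
time derivatives in $L^2_TL^2$. A subsequence therefore converges in
$C([0,T];L^2_{\rm loc})$, for every $T$, to a solution in the class (i).

\smallskip\noindent\emph{Uniqueness.} As in \cite{DP}, we use Yudovich's argument.
Let $(v,\eta)=(u-\tilde u,\theta-\tilde\theta)$ be the difference of two solutions in
the class (i) with the same data, and let $y=\|v\|^2+\|\eta\|^2$. Then
\[
\tfrac12y'+\|\pa_1\eta\|^2\le(1+\|\pa_1\theta\|_\infty)y+\int|\nabla u||v|^2\,dx
+\Big|\int v^2\,\pa_2\theta\,\eta\,dx\Big|.
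\]
Since $v$ is bounded, \eqref{Yud} bounds the first integral by $Cq\,y^{1-1/q}$. For
the second, let $w=(1+\pa_2)^{-1}v$. Then $\|w\|,\|\pa_2w\|\le\|v\|$ and $\dv w=0$, so
the component $v^2$ equals $w^2-\pa_1w^1$. After an integration by parts in $x_1$,
\eqref{ani} bounds the second integral by
\[
C\|v\|\big(\|G\|+\|\pa_1G\|\big)\big(\|\eta\|+\|\pa_1\eta\|\big).
\]
Thus $y'\le k(t)y+Cq\,y^{1-1/q}$ with $k\in L^1(0,T)$. It follows that
$y(t)\le C(C_0t)^q$, with $C$ and $C_0$ independent of $q$. Letting $q\to\infty$ gives
$y=0$ for $t<1/C_0$, and iteration gives $y=0$ on $[0,T]$.

\smallskip\noindent\emph{Proof of \textup{(ii)}.} As usual (see \cite{Ch,BK}), we
check that mollification preserves the hypothesis. We have
$\dv(\omega_0^\varepsilon X_0)=\Gamma_\varepsilon*\dv(\omega_0X_0)+\dv R_\varepsilon$,
where
\[
R_\varepsilon(x)=\int\Gamma_\varepsilon(x-z)\big(X_0(x)-X_0(z)\big)\omega_0(z)\,dz.
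\]
Here $|R_\varepsilon|\le C\varepsilon^r$, and
$|R_\varepsilon(x+h)-R_\varepsilon(x)|\le C|h|^r+C|h|\varepsilon^{r-1}$ for
$|h|\le\varepsilon$. So $R_\varepsilon$ is bounded in $C^r$, and Propositions
\ref{Psob} and \ref{Plip} hold uniformly in $\varepsilon$.

The solutions $X^\varepsilon$ of \eqref{X} with velocity $u^\varepsilon$ are thus
bounded in $L^\infty_TC^r$, and $\pa_tX^\varepsilon$ is bounded in
$L^\infty_TC^{r-1}$. Along a subsequence, $X^\varepsilon$ converges locally uniformly
and $\nabla u^\varepsilon$ converges weakly-$*$ in $L^\infty$. The limit solves
\eqref{X}, and all the bounds pass to the limit. Since $u$ is Lipschitz, $X$ is unique.

\smallskip\noindent\emph{Proof of \textup{(iii)}.} For $r=\min(s,1-2/p)$ we have
$\dv(\omega_0X_0)\in L^p+L^\infty\subset C^{r-1}$, so (ii) applies. Formula
\eqref{push} says that $\dv((f\circ\psi_t^{-1})X)=\dv(fX_0)\circ\psi_t^{-1}$. Taking
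$f=\omega_0$ and $f=1$, we get
\[
\pa_X\omega=(\pa_{X_0}\omega_0)\circ\psi_t^{-1}+X\cdot\nabla\zeta.
\]
By (ii) and \eqref{tr}, the bounds \eqref{zeta} hold for the limit solution. Hence the
last term lies in $L^\infty_T(L^2\cap L^{p_s})$. \qed

\section{The Case of Horizontal Viscosity}

In the first two subsections, $(u,\theta)$ is a smooth solution of \eqref{S2} on
$[0,T')\subset[0,T]$. Constants depend only on $T$, $s$ and bounds for the norms of
the data in Theorem \ref{T2}. Let $(\cdot,\cdot)_0$ be the $L^2$ inner product, and
for $\sigma\ge1$ let $(f,g)_\sigma=(f,g)_0+(\nabla f,\nabla g)_{\sigma-1}$. Put
\[
E_\sigma=e+\|\omega\|_{H^\sigma}^2+\|\theta\|_{H^\sigma}^2,\qquad
F_\sigma=\|\pa_1\omega\|_{H^\sigma}^2,\qquad
N_\sigma(g)=\|g\|_{H^\sigma}+\|\pa_1g\|_{H^\sigma}.
\]
Then $N_\sigma(\nabla u)^2\le C(E_\sigma+F_\sigma)$. Integrating the buoyancy term by
parts gives
\begin{equation}\label{en}
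E_\sigma'+F_\sigma\le E_\sigma+2|(u\cdot\nabla\omega,\omega)_\sigma|
+2|(u\cdot\nabla\theta,\theta)_\sigma|.
\end{equation}

\begin{lemma}\label{Lmult}
Let $m>1/2$, $0<r<\min(1,m-1/2)$ and $0\le\sigma\le m$. Then
\[
\|g\|_{C^r}\le CN_m(g),\qquad \|gf\|_{H^\sigma}\le CN_m(g)\|f\|_{H^\sigma}.
\]
\end{lemma}
\begin{proof}
The first bound follows by Fourier inversion, since
$(1+\xi_1^2)^{-1}(1+|\xi|^2)^{r-m}$ is integrable. Next, the restriction of $g$ to any
vertical or horizontal line has $H^m(\R)$ norm at most $CN_m(g)$. For vertical lines,
use $H^1_{x_1}H^m_{x_2}\subset L^\infty_{x_1}H^m_{x_2}$. On horizontal lines, $g$ and
$\pa_1g$ have traces in $H^{m-1/2}(\R)$. Since $H^m(\R)$ multiplies $H^\sigma(\R)$ and
$H^\sigma(\R^2)=L^2_{x_1}H^\sigma_{x_2}\cap L^2_{x_2}H^\sigma_{x_1}$, the second bound
follows.
\end{proof}

\subsection{A priori estimates for the gradient of the velocity}

\begin{prop}\label{Pvis}
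For $m=\min(s,3/4)$, we have
$E_m+\int_0^t(F_m+\|\nabla u\|_\infty^2)\,d\tau\le C$.
\end{prop}
\begin{proof}
The $L^q$ norms of $\theta$ are conserved, and $\|u\|\le C$. As in \cite{DP}, test the
vorticity equation against $|\omega|^{q-2}\omega$ and integrate by parts in $x_1$:
\[
\frac1q\frac d{dt}\|\omega\|_q^q+\frac{q-1}2\int|\omega|^{q-2}|\pa_1\omega|^2\,dx
\le\frac{q-1}2\|\theta_0\|_q^2\|\omega\|_q^{q-2}.
\]
Hence $\|\omega\|_q^2\le\|\omega_0\|_q^2+qt\|\theta_0\|_q^2\le Cq^2$. The case $q=2$
also bounds $A=1+\|\pa_1\omega\|$ in $L^2_t$. By \eqref{alg} with $a=e_1$,
\[
\|\nabla u\|_q\le C\|\omega\|_q+C\sqrt q\,\|\pa_1u\|_{H^1}\le CAq.
\]
Write $E=E_m$ and $F=F_m$. Lemmas \ref{Llog} and \ref{Lmult} give
\[
\|\nabla u\|_\infty\le CA\log(E+F)\le CA\big(\log E+\sqrt{F/E}\,\big).
\]
By \eqref{en} and Lemma \ref{Lconv},
\[
E'+F\le C(1+\|\nabla u\|_\infty)E\le CA^2E\log E+\tfrac12F.
\]
So $(\log\log E)'\le CA^2$, which bounds $E$ and then $\int_0^tF\,d\tau$. Finally,
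$\|\nabla u\|_\infty^2\le C(E+F)$.
\end{proof}

\subsection{A priori estimates for higher order and striated regularity}

\begin{prop}\label{Phigh}
We have $E_s+\int_0^tF_s\,d\tau\le C$. For smooth $X_0$, also
$\|X\|_{H^s}\le C\|X_0\|_{H^s}$.
\end{prop}
\begin{proof}
For any $m>1/2$ and $0\le\sigma\le m+1$,
\[
|(u\cdot\nabla f,f)_\sigma|\le CN_m(\nabla u)\|f\|_{H^\sigma}^2.
\]
For $\sigma=0$ the left side vanishes, and for $0<\sigma<1$ this follows from Lemma
\ref{Lconv}. To pass from $\sigma-1$ to $\sigma$, write
$\pa_i(u\cdot\nabla f)=u\cdot\nabla\pa_if+\pa_iu\cdot\nabla f$ and apply Lemma
\ref{Lmult} to the last term.

By \eqref{en} and Gr\"onwall's lemma, a bound for $E_m+\int_0^tF_m\,d\tau$ therefore
implies the same bound at the index $\min(s,m+1)$. Starting from Proposition
\ref{Pvis}, we reach $s$ in finitely many steps. The same estimates applied to
\eqref{X} give $\frac d{dt}\|X\|_{H^s}^2\le CN_s(\nabla u)\|X\|_{H^s}^2$.
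\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Mollify $u_0$, $\theta_0$ and $X_0$. By Propositions \ref{Pvis} and \ref{Phigh}, the
corresponding solutions are global and uniformly bounded in the spaces of the theorem.
Their time derivatives are bounded in $L^2_TH^{-1}$. A subsequence converges in
$C([0,T];L^2_{\rm loc})$, with the velocity gradients converging weakly, and the limit
solves \eqref{S2} and \eqref{X}. The field $X$ is unique because $V(T)<\infty$.

Let $(v,\eta)=(u-\tilde u,\theta-\tilde\theta)$ be the difference of two solutions with
the same data, and put $n=(\|v\|^2+\|\pa_1v\|^2)^{1/2}$. Following \cite{LLT}, we
measure $\eta$ in $H^{-1}$. We have
$\pa_t\eta+\tilde u\cdot\nabla\eta=-\dv(\theta v)$, and $\|\theta v\|\le Cn$ by
\eqref{ani} and the trace theorem for $\theta\in H^s$. Testing against functions
transported by the bi-Lipschitz flow of $\tilde u$ gives
$\|\eta(t)\|_{H^{-1}}\le C\int_0^tn\,d\tau$. Since $|\nabla v^2|=|\pa_1v|$, the energy
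identity gives
\[
\tfrac12\tfrac d{dt}\|v\|^2+\|\pa_1v\|^2\le\|\nabla u\|_\infty\|v\|^2+n\|\eta\|_{H^{-1}}.
\]
So $y=\|v\|^2+\int_0^tn^2\,d\tau$ satisfies $y'\le C(1+\|\nabla u\|_\infty)y$, and
$v$ and $\eta$ vanish. \qed

\appendix
\section{The relation between $p$ and $s$}

Both examples concern \eqref{S1} and use constant fields $X_0$.

\smallskip\noindent\emph{If $2<p<p_s$, then $X$ can leave $C^s$.}
Choose $1-2/p<\gamma<s$. Let $\theta_0=0$ and $u_0=\Omega(|x|)x^\perp$, where $\Omega$
has bounded support, is $C^\infty$ on $(0,\infty)$, and equals $\rho^\gamma$ for small
$\rho$. This solution is stationary. Near the origin
$\omega_0=(2+\gamma)|x|^\gamma$, so $\omega_0\in H^1\cap W^{1,p}$. In complex notation
$\psi_t(z)=e^{it\Omega(|z|)}z$. For $X_0=e_1$ and small $\rho>0$,
\[
X(t,\psi_t(\rho))=1+it(1+\gamma)\rho^\gamma+O(\rho^{2\gamma}),\qquad|\psi_t(\rho)|=\rho.
\]
Hence $X(t)\notin C^s$ for every $t>0$.

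\smallskip\noindent\emph{If $s<1/2$ and $p>4/(1-2s)$, then
$\pa_X\omega\in L^\infty_TL^p$ can fail.}
Choose $s+1/2<\gamma<1-2/p$. Let $u_0=0$ and $\theta_0=f(x_1)g(x_2)$, where
$0\ne f\in C_c^\infty$, and $g$ is odd, compactly supported, $C^\infty$ away from $0$,
and equal to $x_2^\gamma$ for small $x_2>0$. Then $\theta_0\in H^{1+s}$, and $u$ is
Lipschitz by Theorem \ref{T1}. By uniqueness, $\theta$, $\omega$ and $u^2$ are odd in
$x_2$. So $|u^2|\le V'|x_2|$, and $e^Vx_2^\gamma$ is a supersolution of the temperature
equation on $\{x_2>0\}$. Comparison gives $|\theta|\le C|x_2|^\gamma$.

Suppose that $\pa_X\omega\in L^\infty_TL^p$ both for $X_0=e_1$ and for $X_0=e_2$. Then
$\nabla(\omega\circ\psi_t)\in L^\infty_TL^p$, and so $|\omega|\le C|x_2|^{1-2/p}$. Put
\[
(\theta_\lambda,\omega_\lambda)=\lambda^{-\gamma}(\theta,\omega)(t,x_1,\lambda x_2),
\qquad u_\lambda=(u^1,\lambda^{-1}u^2)(t,x_1,\lambda x_2).
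\]
As $\lambda\to0$, the functions $\theta_\lambda$ and $u_\lambda$ stay locally bounded,
and $\omega_\lambda\to0$ locally uniformly. Moreover,
\[
\pa_t\theta_\lambda+\dv(u_\lambda\theta_\lambda)=\pa_1^2\theta_\lambda,\qquad
\pa_t\omega_\lambda+\dv(u_\lambda\omega_\lambda)=\pa_1\theta_\lambda.
\]
For $\varphi\in C_c^\infty(\R^2)$, the first equation shows that
$t\mapsto\int\theta_\lambda\pa_1\varphi\,dx$ is Lipschitz, uniformly in $\lambda$. The
second shows that it tends to $0$ in distributions on $(0,T)$. It therefore tends to
$0$ at $t=0$ as well. This forces $f'=0$, a contradiction.

\end{document}
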